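# Calculable Unification with an Enlarged Fifth Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaluza-Klein states can lower the unification scale while keeping the MSSM prediction for $\alpha_3(M_Z)$. Their effect is independent of the regulator when the unified group is broken spontaneously in a five-dimensional bulk. We find all supersymmetric $SU(5)$ theories of this kind that reduce to the MSSM with unsuppressed Yukawa couplings, assuming that the hypercharged bulk fields are heavy. No bound is placed on the number or size of the representations. Anomaly inflow excludes every nontrivial model with massless hypermultiplets, including the known exact example, and leaves only a **24** or a $\mathbf{15}+\mathbf{10}$. For $m_{10}=-2m_{15}$ the power-law threshold reproduces MSSM running exactly. We construct this model, with no light exotic states, and an $SU(8)$ version whose bulk has an ultraviolet completion. Nonsupersymmetric running below the compactification scale is also treated.

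---

*Introduction.* Gauge fields may propagate in a dimension much larger than the Planck length [1]. Above the compactification scale $\mu_0$ their couplings receive power-law corrections, which can bring unification far below $M_G\simeq2\times10^{16}$ GeV [2]. With minimal bulk matter the predicted $\alpha_3(M_Z)$ is too large. Frampton and Rašin [3] searched the components of $SU(5)$ multiplets up to the **75** and found several sets of extra states that restore the one-loop MSSM prediction for any $\mu_0$. Related solutions appear in [4].

In those models the power-law term is proportional to the cutoff, so it depends on unknown ultraviolet physics [5]. Hebecker and Westphal showed that it becomes calculable when $SU(5)$ is broken by the scalar of the five-dimensional vector multiplet [6,7]. It is then fixed by the exact prepotential [8]. They found one model, with a massless **10**, whose threshold matches MSSM running exactly, and they left the general analysis open. Calculable thresholds were later used in a six-dimensional $SU(6)$ model with a different hypercharge embedding and TeV-scale exotics [9].

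A model must also have an acceptable light spectrum. Supersymmetry ties the power-law threshold to induced Chern-Simons terms, and these force chiral fermions onto the two boundaries. We show that this excludes the model of [7] at low scales. It also turns the search over all $SU(5)$ representations into a finite problem, which we solve. Only one matter content can reproduce MSSM running, and we give boundary conditions that realize it. We treat the supersymmetric case first and then the case with Standard Model running below $\mu_0$.

&nbsp;

*Supersymmetric Unification.* Consider supersymmetric $SU(5)$ on a flat interval $0\le y\le\ell$, with $\mu_0=\pi/\ell$, Chern-Simons level $k$ and $m_0=8\pi^2/g_5^2$. The hypermultiplet scalars vanish, and the vector multiplet scalar is

$$\Phi=v\,q,\qquad q={\rm diag}(2,2,2,-3,-3)=-6Y .$$

By charge conjugation we may take $v>0$. We label Standard Model representations by $(SU(3),SU(2))_q$. The broken generators form $X=(3,2)_5$ and its conjugate, with mass $M_X=5v$. A hypermultiplet $R_f$ of mass $m_f$ splits into components $r$ with signed masses $M_r=m_f+q_rv$.

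The five-dimensional couplings $\tau_i=8\pi^2/g_{5,i}^2$ are [7,8]

$$\tau_i=m_0+kv\,(-1,-3,2)_i+10v\,T_i(X)-\sum_f\sum_{r\subset R_f}T_i(r)\,|M_r| . \tag{1}$$

Here $T_i$ is the Dynkin index, and $T_1(r)=d_rq_r^2/60$ for a component of dimension $d_r$. Neither higher loops nor higher-dimension operators correct (1). As in [7], we work in the gauge theory phase, where no instanton particle has passed through zero mass.

The bulk contributes $\ell\tau_i$ to $2\pi/\alpha_i$. The combination $D(z)=5z_1-12z_2+7z_3$ vanishes exactly on the span of $(1,1,1)$ and the MSSM coefficients $b_i=(33/5,1,-3)$. The threshold therefore replaces a stretch of MSSM running if and only if

$$D(\tau)=0,\qquad \tau_2>\tau_3 . \tag{2}$$

The first equation is the criterion of [3,4], applied to $\tau_i$.

We now turn to the light spectrum. Unless stated otherwise, we assume $|M_r|\ell\gg1$ for all bulk fields with $q_r\neq0$. Call a model *viable* if, when terms exponentially small in these $|M_r|\ell$ are dropped, its light charged fields are those of the MSSM and its three Yukawa matrices have rank three.

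A chiral fermion in $r$ has five anomaly coefficients:

$$A(r),\qquad B_i(r)=2q_rT_i(r),\qquad G(r)=d_rq_r .$$

$A$ is the $SU(3)^3$ anomaly, equal to 1 for a triplet, and $G$ is the hypercharge-gravitational anomaly. We extend these linearly to formal sums of representations and write $r\simeq r'$ when all five agree.

Integrating out a hypermultiplet component induces the Chern-Simons terms of $-\frac12{\rm sign}(M_r)\,r$, and a vector multiplet contributes with the opposite sign [8,10]. The Chern-Simons terms of the low-energy bulk theory are thus those of

$$n=k\,\mathbf 5+X-\tfrac12\sum_f\sum_{r\subset R_f}{\rm sign}(M_r)\,r . \tag{3}$$

By anomaly inflow [11], the light fermions at $y=0$ and $y=\ell$ have anomalies $-n$ and $+n$. This holds for any boundary conditions and boundary interactions that preserve the Standard Model group.

In a viable model each MSSM chiral field is localized at one end, because it has hypercharge and all hypercharged bulk fields are heavy. A Yukawa coupling between fields at different ends must carry hypercharge across the interval, so it is exponentially small. Rank three then places all $Q$ and $u^c$ with $H_u$, and all $Q$, $d^c$, $L$ and $e^c$ with $H_d$. The whole MSSM sits at one end. Since it is anomaly free, viability requires

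$$n\simeq0 . \tag{4}$$

Light bulk components with $q=0$ could affect only the $A$ equation. We check below that they do not.

A hypermultiplet $(R,m)$ is the same as $(\bar R,-m)$, so we may label each one with $m_f\le0$. Let $U_f$ be the sum of its components with $M_r>0$, namely those with $q_r>|m_f|/v$. A complete multiplet obeys $R\simeq A(R)\,\mathbf 5$. Hence (3) and (1) become

$$n\simeq k'\,\mathbf 5+X-\sum_fU_f,\qquad k'=k+\tfrac12\sum_fA(R_f), \tag{5}$$

$$\tau_i=m_0+v\,B_i(n)+\sum_f|m_f|\,\big[\,2T_i(U_f)-T(R_f)\,\big]. \tag{6}$$

Gauge invariance requires $k'$ to be an integer. If $U_f$ is empty, the hypermultiplet only shifts $k$ and $m_0$, and we absorb it into them. The remaining hypermultiplets we call *active*.

To eliminate $k'$ we use four combinations that vanish on the **5**:

$$g=\frac G6,\qquad \beta_1=\frac59(B_1+A),\qquad \beta_2=\frac{B_2+3A}3,\qquad \beta_3=\frac{B_3-2A}6 . \tag{7}$$

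For $X$ they are $(5,15,7,1)$. Condition (4) is therefore equivalent to

$$\sum_f(g,\beta_1,\beta_2,\beta_3)(U_f)=(5,15,7,1),\qquad k'=\sum_fA(U_f)-2 . \tag{8}$$

**1. Cases with massless hypermultiplets, or with only 5's and 10's.** If all $m_f$ vanish, (6) reads $\tau_i=m_0+vB_i(n)$. Condition (4) then makes the $\tau_i$ equal. *No viable model with massless hypermultiplets has a power-law splitting of the couplings, whatever the representations.*

Masses do not help if the bulk contains only **5**'s and **10**'s. Define

$$\nu=\beta_1+3\beta_2+8\beta_3-4g .$$

The first three rows of Table 1 show that $\nu$ vanishes on every component of the **5** and **10**, and so on every MSSM chiral field. But $\nu(X)=24$, which gives $\nu(n)=24$. Each boundary must then carry a fermion in a non-MSSM representation, which no local interaction can make massive. This remains true if some components of the **5**'s and **10**'s are massless, since their boundary anomalies also have $\nu=0$.

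The argument applies to any larger simple group whose bulk fields, apart from one vector **24**, decompose into singlets, **5**'s, **10**'s and their conjugates. Examples are $SO(10)$ with **10**'s and **16**'s, $E_6$ with **27**'s and $E_7$ with **56**'s. Either $\Phi$ commutes with $SU(5)$ and the $\tau_i$ are equal, or $X$ is massive and $\nu(n)=\pm24$.

The model of [7] has a massless **10** and, in our convention, $k=1/2$. Equation (1) gives $\tau_i=m_0+v(b_i+11)$, so unification needs $v\ell\approx\ln(M_G/M_X)$. Its exotic states are the orbifold zero modes in $X$ and $\bar X$. In [7] these are taken to become massive through $\Phi$, but the anomaly shows that $\Phi$ only localizes them at opposite ends. A nonlocal mass, as proposed in [6], must carry five units of $q$ across the bulk. It is therefore at most of order

$$M_Xe^{-5v\ell}\approx M_X(M_X/M_G)^5 ,$$

which is below a TeV once $M_X\lesssim10^{14}$ GeV.

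**2. Case with arbitrary representations and masses.** Every component of $U_f$ has $q>0$, so $g(U_f)>0$. The first entry of (8) thus bounds each active multiplet separately:

$$G(U_f)\le30 . \tag{9}$$

Let $R$ have Dynkin labels $[a_1a_2a_3a_4]$. Its values of $q$ form levels spaced by 5. The top level is a single Standard Model representation, with $SU(3)$ labels $(a_1,a_2)$ and

$$q=2a_1+4a_2+6a_3+3a_4,\qquad d=\tfrac12(a_1+1)(a_2+1)(a_1+a_2+2)(a_4+1).$$

The top level belongs to $U$, so $qd\le30$. The product $qd$ increases with each label, and the solutions are

$$\begin{array}{c|cccccc}(a_1,a_2,a_4)&(0,0,0)&(0,0,1)&(0,0,2)&(1,0,0)&(0,1,0)&(1,0,1),\ (2,0,0)\\ \hline a_3&1,\dots,5&0,1,2&0&0,1&0,1&0\end{array}$$

The second level can belong to $U$ only if the top level has $q>5$. This happens for $[0002]$ and for the entries with $a_3\ge1$.

For $a_3\ge1$, subtracting the third simple root from the highest weight gives a Standard Model highest weight with labels $(a_1,a_2+1;a_4+1)$. The second level then has dimension at least 6, and including it gives $G\ge qd+6(q-5)$. This violates (9) for every entry except $[0010]$.

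For $[0010]=\overline{\mathbf{10}}$ and $[0002]=\overline{\mathbf{15}}$ the second level is $(\bar3,2)_1$, and the third has $q<0$. Table 1 therefore lists every possible $U$.

A light component with $q=0$ requires $m_f\approx0$, so that $U$ contains all positive levels. In Table 1 this happens only for the **5**, **10**, **15** and **24**. Of these only the **24** has neutral components, and they are real. Thus the $A$ equation is unaffected, as promised.

We can now solve (8). Every row of Table 1 has $\beta_1>0$, so rows with $\beta_1>15$ cannot occur. This leaves the first six. They have $\beta_3=0$ or 1, so exactly one multiplet has $\beta_3=1$. There are three choices.

- If it has $(5,15,7,1)$, nothing else can be present.
- If it has $(4,11,7,1)$, the remainder is $(1,4,0,0)$. This must be a single $(1,1)_6$.
- If it has $(2,3,-1,1)$, the remainder is $(3,12,8,0)$. Three multiplets with $g=1$ give $\beta_2\le3$, so this must be a single $(1,3)_6$.

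The second equation in (8) gives $k'=0,\,5,\,-3$ respectively. With $A(\mathbf{15})=9$ and $A(\mathbf{10})=1$, the levels are $k=0,\,1,\,1$. We now return to masses of either sign, with

$$\mathbf{15}=(6,1)_4+(3,2)_{-1}+(1,3)_{-6},\qquad \mathbf{10}=(\bar3,1)_4+(3,2)_{-1}+(1,1)_{-6}.$$

*The active matter of a viable model is one of the following:*

$$\begin{array}{llll}
(0)&\mathbf{24},&k=0,&|m_{24}|<5v;\\
({\rm I})&\mathbf{15}+\mathbf{10},&k=1,&v<m_{15}<6v,\quad -4v<m_{10}<v;\\
({\rm II})&\mathbf{15}+\mathbf{10},&k=1,&-4v<m_{15}<v,\quad v<m_{10}<6v .
\end{array} \tag{10}$$

Their couplings follow from (1) and are given in Table 2. They do not depend on $v$, as (6) requires. The **24** cannot satisfy (2). Each of the other two families satisfies it on exactly one ray of masses, with $m>0$:

$$({\rm I})\quad (m_{15},m_{10})=(m,-2m),\quad \tfrac12m<v<m,\qquad \tau_i=m_0+\tfrac12m\,(b_i-6), \tag{11}$$

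$$({\rm II})\quad (m_{15},m_{10})=(2m,17m),\quad \tfrac{17}6m<v<17m,\qquad \tau_i=m_0+\tfrac52m\,\big(b_i-\tfrac{42}5\big). \tag{12}$$

The masses are central charges, so their ratio is not renormalized. The ratio in (11) arises if both masses come from one $U(1)$ vector multiplet scalar, under which the **15** and **10** have charges 1 and $-2$.

**3. Construction of the models.** So far (10) is only a necessary condition. Orbifold boundary conditions would leave zero modes in $X$ and $\bar X$, so we use different ones. We keep Neumann conditions for all $SU(5)$ gauge fields and break the symmetry by a Grassmannian sigma model at each end. The ingredients are known: Kähler coset models [12], boundary sources for $\Phi$ [13], and hypermultiplet boundary conditions defined by Lagrangian subspaces [14].

In four-dimensional superfields [15] the bulk contains $V$, a chiral field $\Sigma$ with Hermitian part $\Phi$, and hypermultiplets with superpotential $H^c(\partial_y+\Sigma+m_f)H$. Let $\psi_0\in\Lambda^2\mathbb C^5$ and $\psi_\ell\in\Lambda^3\mathbb C^5$ be decomposable tensors, defined up to scale, living at the two ends. The Kähler potential of the gauge sector is

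$$K=\kappa\int_0^\ell dy\,{\rm tr}\,\Phi^2+\xi\ln|\psi_0|^2+\xi\ln|\psi_\ell|^2,\qquad \kappa\propto g_5^{-2},\quad \xi>0 .$$

Taking the same $\xi$ at both ends sets the four-dimensional hypercharge Fayet-Iliopoulos term to zero, as in the MSSM and in [7]. The Chern-Simons term counts as a one-loop effect.

A supersymmetric vacuum is a stationary point of $K$ under $\psi\to e^\lambda\psi$ and $\partial_y+\Sigma\to e^{\lambda}(\partial_y+\Sigma)e^{-\lambda}$, with $\lambda$ Hermitian. Take $\psi_0=e_4\wedge e_5$ and $\psi_\ell=e_1\wedge e_2\wedge e_3$, whose weights are $-q/5$ and $q/5$. Then

$$\delta K=-2\kappa\int dy\,{\rm tr}\,\Phi\,\partial_y\lambda+\tfrac25\xi\,{\rm tr}\,q\,[\lambda(\ell)-\lambda(0)] .$$

This vanishes for $\Phi=vq$ with $M_X=5v=\xi/\kappa$, which is the required vacuum.

*Zero modes.* The fluctuations of $\psi_0$ transform as $X$, and those of $\psi_\ell$ as $\bar X$. A complexified gauge transformation $\Lambda$ shifts $(\Sigma_X,\delta\psi_0)$ and $(\Sigma_{\bar X},\delta\psi_\ell)$ by

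$$\big(-(\partial_y+M_X)\Lambda_X,\ \Lambda_X(0)\big),\qquad \big(-(\partial_y-M_X)\Lambda_{\bar X},\ \Lambda_{\bar X}(\ell)\big).$$

Both maps are bijective, since a first-order linear equation with one boundary value has a unique solution. All these chiral fields are therefore eaten, and no $X$ gauge symmetry survives. For the unbroken generators the map $\Lambda\mapsto\partial_y\Lambda$ is onto and its kernel is the constants. The gauge sector leaves exactly the MSSM vector multiplets.

For a hypermultiplet write $R=R_+\oplus R_-$ according to the sign of $M_r$, and impose

$$H(0)\in R_-,\qquad H(\ell)\in R_+ . \tag{13}$$

At each end $H^c$ lies in the annihilator of the corresponding subspace. The complex stabilizer of $\psi_0$ is generated by the Standard Model algebra and the generators that lower $q$, so it preserves $R_-$. Likewise the stabilizer of $\psi_\ell$ preserves $R_+$. Hence (13) extends gauge covariantly over the two Grassmannians.

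A zero mode would obey $(\partial_y+M_r)H_r=0$ or $(\partial_y-M_r)H^c_r=0$. Each of these components vanishes at one end, so there are no zero modes.

We place the MSSM chiral fields and their superpotential at $y=0$. They form representations of the stabilizer of $\psi_0$ in which the lowering generators act trivially.

*Anomalies.* $SU(5)$ acts transitively on each Grassmannian, so it suffices to check the Standard Model anomalies. At $y=0$ the sigma model contributes $X$ and the Chern-Simons term contributes $k\,\mathbf 5$. Each hypermultiplet contributes half the anomaly of its nonvanishing chiral fields [11], which is $\frac12(R_--R_+)$. The gauginos and the MSSM contribute nothing. The total is $n$, and at $y=\ell$ it is $-n$. Both vanish for the theories in (10), so all three families are realized.

No coupling between quarks and the heavy fields is needed beyond the gauge-covariant kinetic terms. Baryon number can therefore be imposed, with all heavy fields neutral, and the proton is then perturbatively stable.

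*Thresholds.* A four-dimensional hypermultiplet level of mass $\mu_j$ shifts $2\pi/\alpha_i$ by $-T_i\ln\mu_j^2$. A massive vector level shifts it by $+T_i\ln\mu_j^2$, where $T_i$ is the index of its real representation. The products over levels are one-dimensional determinants.

With (13), a hypermultiplet tower has

$$\prod_j(\mu_j^2+p^2)\propto\cosh\omega\ell+\frac{|M_r|}{\omega}\sinh\omega\ell,\qquad \omega^2=M_r^2+p^2 .$$

This has no zero for real $\omega$, so all its masses exceed $|M_r|$. At $p=0$ it equals $e^{|M_r|\ell}$.

Expanding $K$ to second order in $\lambda_X$ gives the mass form of the $X$ vector multiplets,

$$\int dy\,\big(|\partial_y\lambda_X|^2+M_X^2|\lambda_X|^2\big)+M_X\big(|\lambda_X(0)|^2+|\lambda_X(\ell)|^2\big).$$

All these masses exceed $M_X$. The determinant is $2M_X\cosh\omega\ell+(\omega+M_X^2/\omega)\sinh\omega\ell$, now with $\omega^2=M_X^2+p^2$. At $p=0$ it equals $2M_Xe^{M_X\ell}$.

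Finally, the unbroken vector towers give $\prod_j(j\pi/\ell)^2=2\ell$ in zeta-function regularization. Adding the three contributions reproduces (1), and at one loop

$$\frac{2\pi}{\alpha_i(\mu)}=\ell\,\tau_i+b_i\ln\frac{M_X}{\mu}+C_i\ln(2M_X\ell)+c_i,\qquad \mu<\mu_0 . \tag{14}$$

Here $C_i=(0,2,3)$. The $c_i$ are the boundary gauge kinetic terms at the scale $M_X$ and do not depend on $\ell$. As usual in higher-dimensional unification, they must be assumed to be of order one [16].

For the model (11), the first two terms of (14) are

$$(m_0-3m)\ell+b_i\ln\big(M_Xe^{m\ell/2}/\mu\big).$$

They have the form of MSSM running from the scale $M_Xe^{m\ell/2}$. Applying $D$ to (14) gives

$$\alpha_3^{-1}(M_Z)=\frac{12\,\alpha_2^{-1}(M_Z)-5\,\alpha_1^{-1}(M_Z)}7-\frac{3\ln(2M_X\ell)-D(c)}{14\pi}. \tag{15}$$

The first term is the one-loop MSSM prediction. The power-law term has dropped out for every $\mu_0$. Neglecting the $c_i$, the difference of the electroweak couplings fixes

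$$\tfrac12m\ell=\ln(M_G/M_X)+\tfrac5{14}\ln(2M_X\ell).$$

Since $M_X/m$ lies between $5/2$ and 5, the correction in (15) grows only as $\ln\ln(M_G/M_X)$.

As an example take $\mu_0=10$ TeV and $v=3m/5$, with the MSSM value $\alpha^{-1}(M_G)=24.3$. Then $m\ell\approx53$, $M_X\approx5\times10^5$ GeV and $m_0\ell\approx300$. The heaviest bulk mass is $6v+2m\approx300/\ell$, about half the strong coupling scale $24\pi^3/5g_5^2\approx560/\ell$. The logarithm in (15) lowers $\alpha_3^{-1}$ by 0.4. This is comparable to the two-loop, superpartner and boundary corrections, which a precision fit would have to include.

**4. Case with an ultraviolet-complete bulk.** The $SU(5)$ model is an effective theory. In contrast, $SU(N)$ at level $k=0$ with one symmetric and one antisymmetric tensor is known to arise from a six-dimensional superconformal theory on a twisted circle [17]. We show that this theory also works for $N=2p\ge6$.

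Write $\mathbb C^{2p}=V_+\oplus V_-$, with $\dim V_\pm=p$ and $\Phi=\pm w$ on $V_\pm$. Color acts in $V_+$ and weak isospin in $V_-$. Take the symmetric and antisymmetric masses in the ranges $0<m_S<2w$ and $-2w<m_A<0$. The two components $V_+\otimes V_-$ then have masses of opposite sign, and (3) becomes

$$n=V_+\otimes V_-^*-\tfrac12\,(V_+\otimes V_+-V_-\otimes V_-).$$

Let $t_j^\pm={\rm tr}_{V_\pm}F^j$, with $t_1^\pm=\pm t$. On $V_+\otimes V_-^*$,

$${\rm tr}F=2pt,\qquad {\rm tr}F^3=p(t_3^+-t_3^-)+3t(t_2^++t_2^-).$$

On $V_\pm\otimes V_\pm$ the same traces are $\pm2pt$ and $2p\,t_3^\pm\pm6t\,t_2^\pm$. Hence $n$ is anomaly free under the whole unbroken group $SU(p)\times SU(p)\times U(1)$.

We use the boundary conditions of case 3, with Grassmannians of $p$-planes. At $y=0$ we also impose Dirichlet conditions on the unbroken vector multiplets outside the Standard Model. These remain Neumann at $y=\ell$, so they have no zero modes and their determinants do not depend on $\ell$. Equation (14) then holds with $M_X=2w$.

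The mass sum in (1) gives the couplings of the two $SU(p)$ factors and of the $U(1)$. The terms in $w$ cancel, leaving

$$\tau_\pm=m_0\mp\sigma-\rho,\qquad \tau_{U(1)}=m_0,$$

$$\sigma=\tfrac12\big[(p+2)m_S+(p-2)m_A\big],\qquad \rho=\tfrac p2(m_S-m_A).$$

We have $\tau_3=\tau_+$ and $\tau_2=\tau_-$. The norm ${\rm tr}\,Y^2=5/6$ splits among the three factors as $(\frac13-\frac1p)+(\frac12-\frac1p)+\frac2p$. Therefore

$$\tau_1=m_0+\frac\sigma5-\rho+\frac{12\rho}{5p},\qquad D(\tau)=-3\big[(3p+4)m_S+(3p-4)m_A\big].$$

Condition (2) holds for $m_A/m_S=-(3p+4)/(3p-4)$, where $\sigma>0$. For $SU(8)$ with $\mathbf{36}+\mathbf{28}$ the ratio is again $-2$. With $m_S=m$ and any $w>m$,

$$\tau_i=m_0+\tfrac12m\,(b_i-11). \tag{16}$$

&nbsp;

*Nonsupersymmetric Unification.* Suppose now that soft terms at $y=0$ give masses of order $1/\ell$ to the superpartners and to one Higgs doublet. The bulk couplings and the classification (10) are unchanged. Below $1/\ell$ the running has coefficients $(41/10,-19/6,-7)$.

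Let $s=\ln(1/\ell M_Z)$ and $h=\ln(M_X\ell)$, write $\tau_{ij}=\tau_i-\tau_j$, and take $\alpha_i^{-1}(M_Z)=(59.0,29.6,8.5)$. Up to terms of order one, (14) requires

$$\ell\tau_{12}=184.7-7.27\,s-3.6\,h,\qquad \ell\tau_{23}=132.6-3.83\,s-3\,h . \tag{17}$$

The **24** has $\tau_{12}=2\tau_{23}$, which would need $0.4s+2.4h\approx80$. This is impossible for $1/\ell$ below the Planck scale and $M_X\ell\lesssim10^3$. Once more only $\mathbf{15}+\mathbf{10}$ remains.

Inverting the row of Table 2 for family I gives

$$m_{15}=\frac{5\tau_{12}+8\tau_{23}}{30},\qquad m_{10}=-\frac{10\tau_{12}+\tau_{23}}{15}.$$

If $\tau_{12}$ and $\tau_{23}$ are positive, then $0<-m_{10}<4m_{15}$. Any $v$ between $\max(m_{15}/6,|m_{10}|/4)$ and $m_{15}$ then satisfies (10). Both right-hand sides of (17) are positive for $1/\ell$ up to about $10^{12}$ GeV, so unification is possible throughout this range.

As in the nonsupersymmetric models of [3], the data here fix a scale and do not predict $\alpha_3$. For example, $m_{10}=-m_{15}$ and $v=m_{15}/2$ give $m_{15}\ell\approx13$ and $1/\ell\approx2\times10^{11}$ GeV.

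&nbsp;

*Conclusions.* We have replaced the cutoff-dependent search through the **75** by a regulator-independent search through all $SU(5)$ representations. The hypercharge-gravitational anomaly makes this search finite, because every active hypermultiplet contributes to it with the same sign. The only viable models that reproduce MSSM running are (11) and (12). Both can be built with exactly the MSSM light spectrum and with baryon number conserved. The $SU(8)$ model (16) has the same properties and an ultraviolet-complete bulk.

The classification assumes a flat interval, vanishing hypermultiplet scalars and no light hypercharged field in the bulk. The boundaries are described by effective theories, also in the $SU(8)$ model, and their kinetic terms limit the accuracy of (15).

The mass ratio is an input. That bulk masses can adjust the threshold was noted in [7], and case 1 shows that a viable $SU(5)$ model cannot do without them. It would be interesting to derive the ratio $-2$ from a more fundamental theory.

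&nbsp;

**References**

[1] I. Antoniadis, Phys. Lett. B **246**, 377 (1990).

[2] T. R. Taylor and G. Veneziano, Phys. Lett. B **212**, 147 (1988); K. R. Dienes, E. Dudas and T. Gherghetta, Phys. Lett. B **436**, 55 (1998); Nucl. Phys. B **537**, 47 (1999).

[3] P. H. Frampton and A. Rašin, hep-ph/9903479.

[4] Z. Kakushadze, Nucl. Phys. B **548**, 205 (1999); C. D. Carone, hep-ph/9902407; A. Delgado and M. Quirós, hep-ph/9903400.

[5] R. Contino, L. Pilo, R. Rattazzi and E. Trincherini, Nucl. Phys. B **622**, 227 (2002).

[6] A. Hebecker and A. Westphal, hep-ph/0212175.

[7] A. Hebecker and A. Westphal, hep-th/0407014.

[8] N. Seiberg, Phys. Lett. B **388**, 753 (1996); K. Intriligator, D. R. Morrison and N. Seiberg, Nucl. Phys. B **497**, 56 (1997).

[9] J. Huang and J. March-Russell, arXiv:1607.08622.

[10] E. Witten, Nucl. Phys. B **471**, 195 (1996); F. Bonetti, T. W. Grimm and S. Hohenegger, JHEP **07** (2013) 043.

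[11] C. G. Callan and J. A. Harvey, Nucl. Phys. B **250**, 427 (1985); N. Arkani-Hamed, A. G. Cohen and H. Georgi, Phys. Lett. B **516**, 395 (2001); R. Barbieri, R. Contino, P. Creminelli, R. Rattazzi and C. A. Scrucca, Phys. Rev. D **66**, 024025 (2002).

[12] M. Bando, T. Kuramoto, T. Maskawa and S. Uehara, Phys. Lett. B **138**, 94 (1984).

[13] E. A. Mirabelli and M. E. Peskin, hep-th/9712214.

[14] D. Gaiotto and E. Witten, J. Stat. Phys. **135**, 789 (2009); M. Bullimore, T. Dimofte, D. Gaiotto and J. Hilburn, JHEP **10** (2016) 108.

[15] N. Arkani-Hamed, T. Gregoire and J. Wacker, JHEP **03** (2002) 055.

[16] L. J. Hall and Y. Nomura, hep-ph/0111068.

[17] P. Jefferson, H.-C. Kim, C. Vafa and G. Zafrir, arXiv:1705.05836; L. Bhardwaj and G. Zafrir, arXiv:2003.04333, Sec. 2.1.1.

&nbsp;

| $R$ | $U$ | $g$ | $\beta_1$ | $\beta_2$ | $\beta_3$ |
|---|---|---|---|---|---|
| $\mathbf 5$ or $\bar{\mathbf 5}$ | $(3,1)_2$ or $(1,2)_3$ | 1 | 1 | 1 | 0 |
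| $\overline{\mathbf{10}}$ | $(1,1)_6$ | 1 | 4 | 0 | 0 |
| $\mathbf{10}$ or $\overline{\mathbf{10}}$ | $(\bar3,1)_4$ or $(1,1)_6+(\bar3,2)_1$ | 2 | 3 | −1 | 1 |
| $\overline{\mathbf{15}}$ | $(1,3)_6$ | 3 | 12 | 8 | 0 |
| $\mathbf{15}$ or $\overline{\mathbf{15}}$ | $(6,1)_4$ or $(1,3)_6+(\bar3,2)_1$ | 4 | 11 | 7 | 1 |
| $\mathbf{24}$ | $(3,2)_5$ | 5 | 15 | 7 | 1 |
| $[0011]$ | $(1,2)_9$ | 3 | 27 | 3 | 0 |
| $[1010]$ | $(3,1)_8$ | 4 | 29 | 1 | 1 |
| $[0110]$ | $(\bar3,1)_{10}$ | 5 | 55 | −1 | 2 |
| $[0021]$ | $(1,2)_{15}$ | 5 | 125 | 5 | 0 |
| $[00j0]$, $2\le j\le5$ | $(1,1)_{6j}$ | $j$ | $4j^3$ | 0 | 0 |

**Table 1**: All active hypermultiplets allowed by (9), labeled so that $m_f\le0$, with the anomaly combinations (7) of their positive-mass part $U$. Two entries in one row describe the same mass interval on either side of $m_f=0$.

&nbsp;

| Family | $\tau_i-m_0$ | $D(\tau)$ |
|---|---|---|
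| 0 | $-\lvert m_{24}\rvert\,(0,2,3)$ | $3\lvert m_{24}\rvert$ |
| I | $m_{15}(\frac1{10},\frac12,-\frac72)+m_{10}(-\frac1{10},\frac32,\frac12)$ | $-15\,(2m_{15}+m_{10})$ |
| II | $m_{15}(\frac3{10},\frac72,-\frac32)-m_{10}(\frac3{10},\frac32,\frac32)$ | $3\,(2m_{10}-17m_{15})$ |

**Table 2**: Bulk couplings of the three families in (10). The indices $(T_1,T_2,T_3)$ used in (1) are $(\frac85,0,\frac52)$ for $(6,1)_4$, $(\frac95,2,0)$ for $(1,3)_{-6}$, $(\frac1{10},\frac32,1)$ for $(3,2)_{-1}$, $(\frac45,0,\frac12)$ for $(\bar3,1)_4$, $(\frac35,0,0)$ for $(1,1)_{-6}$, and $(\frac52,\frac32,1)$ for $X$.
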